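\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Rmin}{\mathrm{R}_{\min}}
\newcommand{\OIT}{(\{0,1\};\mathrm{1IN3})}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\FPR}{\mathrm{FPR}_2}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\elel}{ll}
\DeclareMathOperator{\dual}{dual}
\DeclareMathOperator{\argmin}{argmin}
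\DeclareMathOperator{\MS}{MS}

\title{A Short Proof of the Descriptive Complexity Classification\\ of Temporal Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Rydval determined which constraint satisfaction problems of first-order reducts of $(\Q;<)$ are expressible in Datalog, in fixed-point logic with or without counting, and in fixed-point logic with the mod-$2$ rank operator. We give a short proof of the entire classification. One elementary lemma, which assembles a tuple of a temporal relation level by level, underlies both the algorithms and the definitions of the obstructions. No syntactic normal forms or relational bases are needed. In the lower bound against counting, we replace the known results on multipedes by a direct argument that uses repeated $2$-lifts of a linear system with one variable and two equations.
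\end{abstract}

\section{Introduction}

Fixed-point logic ($\FP$), its extension by counting ($\FPC$), and its extensions by rank operators are the usual reference points in the search for a logic for polynomial time. Constraint satisfaction problems (CSPs) are a natural test of their strength. Over a finite domain, every CSP expressible in $\FPC$ is already expressible in Datalog, and the only obstruction is the ability to encode linear equations~\cite{ABD,BartoKozik}.

Over infinite domains this collapse fails. It fails even for \emph{temporal structures}, which have domain $\Q$ and finitely many relations, each first-order definable in $(\Q;<)$. Bodirsky and K\'ara~\cite{BK} proved that the CSP of such a structure is in P or NP-complete. Bodirsky and Rydval~\cite{BR}, extending joint work with Pakusa~\cite{BPR}, refined this to a classification for Datalog, $\FP$, $\FPC$, and the extension $\FPR$ of $\FPC$ by the mod-$2$ rank operator. The obstructions are given by the relations
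\begin{align*}
\Rmin &= \{(x,y,z)\in\Q^3 \mid y<x \text{ or } z<x\},\\
\X &= \{(x,y,z)\in\Q^3 \mid \text{exactly two of the three entries equal } \min(x,y,z)\},\\
\mathrm{1IN3} &= \{(1,0,0),(0,1,0),(0,0,1)\}.
\end{align*}

The proof in~\cite{BR} is long. For each of the four operations $\min$, $\mi$, $\mx$, $\elel$ that govern tractability, it starts from a syntactic description of the invariant relations (see~\cite{BCW,Book}), derives a finite relational base, and writes a formula for that base. Its lower bound for $\CSP(\Q;\X)$ imports the multipedes of Gurevich and Shelah~\cite{GS,BGS}, translates their pebble game into a game on linear equations, and then applies a construction of Atserias and Dawar~\cite{AD}.

Later work has revisited the algorithms. Mottet~\cite{Mottet} and Zhuk~\cite{Zhuk} solve the tractable temporal CSPs by general-purpose procedures run on finite samples of the template. Bodirsky and Grzywaczyk~\cite{BG} treat a larger class of templates by implementing a procedure of this kind in fixed-point logic with an auxiliary number sort; they quote the temporal classification from~\cite{BR}. We know of no other proof of the full classification.

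\subsection{Contributions}

We give new proofs of the three theorems that make up the main result of~\cite{BR}. The operations in them are defined in Section~\ref{sec:ops}.

\begin{theorem}\label{thm:datalog}
For a temporal structure $\bB$, the following are equivalent.
\begin{enumerate}
\item $\CSP(\bB)$ is expressible in Datalog.
\item $\bB$ pp-constructs neither $\OIT$ nor $(\Q;\Rmin)$.
\item $\bB$ has a constant polymorphism, or both $\elel$ and $\dual\elel$ preserve $\bB$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fp}
For a temporal structure $\bB$, the following are equivalent.
\begin{enumerate}
\item $\CSP(\bB)$ is expressible in $\FP$.
\item $\CSP(\bB)$ is expressible in $\FPC$.
\item $\bB$ pp-constructs neither $\OIT$ nor $(\Q;\X)$.
\item $\bB$ has a constant polymorphism, or one of $\min$, $\mi$, $\elel$ or their duals preserves $\bB$.
\end{enumerate}
\end{theorem}

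\begin{theorem}\label{thm:fpr}
For a temporal structure $\bB$, the following are equivalent.
\begin{enumerate}
\item $\CSP(\bB)$ is expressible in $\FPR$.
\item $\bB$ does not pp-construct $\OIT$.
\item $\bB$ has a constant polymorphism, or one of $\min$, $\mi$, $\mx$, $\elel$ or their duals preserves $\bB$.
\end{enumerate}
\end{theorem}

Two observations shorten the proof. The first is that a single membership criterion for temporal relations (Lemma~\ref{lem:levels}) can take the place of all the normal forms. It proves the algorithms correct for arbitrary templates, so that no relational bases are required. When a tuple fails the criterion, the level at which it fails leads to a definition of $\X$ or of $\Rmin$.

The second concerns the lower bound. It requires an overdetermined homogeneous system over $\F$ that looks locally like a tree and has no non-zero solution. The last property survives the passage to a $2$-lift, and suitable $2$-lifts remove short cycles. We can therefore start from the equation $x+x+x=0$, written twice, and lift it repeatedly (Lemma~\ref{lem:lifts}). One small gadget and one pebble game finish the argument.

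Besides standard facts about pp-constructions and pebble games, Theorem~\ref{thm:fp} uses only the dichotomy of Bodirsky and K\'ara. Theorems~\ref{thm:datalog} and~\ref{thm:fpr} each use one further lower bound from the literature. These results are stated in Section~\ref{sec:prelim}, and all of them are also inputs to~\cite{BR}. We do not revisit the results of~\cite{BR} on minor conditions.

Many ingredients are inherited. Free sets and the closure properties of min-sets are due to Bodirsky and K\'ara~\cite{BK,BKfast}, and Lemma~\ref{lem:levels} distils their correctness arguments. Free sets are viewed as solutions of a Boolean CSP in~\cite{MP,Mottet}. From~\cite{BR} we take the simultaneous removal of free sets, the merging of minimal free sets, the use of an echelon form to define $\X$, and the shape of the formula for $\Rmin$. The plan of encoding an overdetermined system with one extra variable also comes from there. Our instances use the gadget of Cai, F\"urer, and Immerman~\cite{CFI} in the way multipedes do, and Duplicator's strategy is the familiar width argument for expanding systems~\cite{BSW,AD}. Removing short cycles by lifts is a known technique (see, e.g.,~\cite{EL}), although we have not seen it used for the present purpose.

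\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation and lists the results we cite. Section~\ref{sec:alg} gives the $\FP$ algorithms. Section~\ref{sec:X} places $\CSP(\Q;\X)$ inside $\FPR$ and outside $\FPC$. Theorems~\ref{thm:fp} and~\ref{thm:fpr} are proved in Section~\ref{sec:fp}, and Theorem~\ref{thm:datalog} in Section~\ref{sec:datalog}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and pp-constructions}

All signatures are finite and relational, with positive arities. An \emph{instance} of $\CSP(\bB)$ is a finite structure $\bA$ in the signature of $\bB$, and a \emph{solution} is a homomorphism $\bA\to\bB$. An operation \emph{preserves} a relation if the relation is closed under its componentwise application. It preserves $\bB$, or is a \emph{polymorphism} of $\bB$, if it preserves every relation of $\bB$.

A \emph{primitive positive} (pp) formula is built from atoms, including equalities and $\bot$, by conjunction and existential quantification. Polymorphisms preserve all pp-definable relations. A \emph{pp-power} of $\bB$ is a structure with domain $B^d$ whose relations, read as relations on $B$, are pp-definable in $\bB$. We say that $\bB$ \emph{pp-constructs} $\bC$ if $\bC$ is homomorphically equivalent to a pp-power of $\bB$. This notion is transitive, and $\OIT$ pp-constructs every finite structure~\cite{BOP,Book}.

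\subsection{Fixed-point logics and counting}

We use the standard logics $\text{Datalog}\subseteq\FP\subseteq\FPC\subseteq\FPR$; see~\cite{Otto,DGHL,GP}. In $\FP$ one may nest inflationary fixed points and, by complementation, deflationary ones. In $\FPR$ one can also express that a definable linear system over $\F$ is solvable, by comparing two ranks. We call $\CSP(\bB)$ \emph{expressible} in a logic if some sentence of that logic defines the instances without a solution.

The \emph{bijective $k$-pebble game} is played on two finite structures with $k$ pairs of pebbles. In each round Spoiler picks up a pair, Duplicator names a bijection between the domains, and Spoiler puts the pair on some element and its image. Duplicator wins if the pebbled pairs always form a partial isomorphism.

\begin{theorem}[\cite{Hella,Otto}]\label{thm:game}
For every $\FPC$ sentence there is a $k$ such that the sentence does not distinguish any two finite structures on which Duplicator wins the bijective $k$-pebble game.
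\end{theorem}

The next fact is standard. It goes back to~\cite{ABD} for finite templates; see also~\cite{DO}. We recall the reduction to make clear that finiteness plays no role.

\begin{proposition}\label{prop:transfer}
If $\bB$ pp-constructs $\bC$ and $\CSP(\bB)$ is expressible in Datalog, $\FPC$, or $\FPR$, then $\CSP(\bC)$ is expressible in the same logic.
\end{proposition}

\begin{proof}
We may assume that $\bC$ is a pp-power of $\bB$ with domain $B^d$. In an instance $\bA$ of $\CSP(\bC)$, replace each element by $d$ variables, and each constraint by the atoms of its pp-definition, with fresh copies of the quantified variables. Reject if $\bot$ occurs. Drop the equality atoms, and close all relations under the equivalence relation that they generate. The resulting instance $\bA'$ maps to $\bB$ if and only if $\bA$ maps to $\bC$. Its elements are tuples over $A$ of bounded length with a tag from a fixed finite set, and its relations are Datalog-definable in $\bA$. Both $\FPC$ and $\FPR$ are closed under such interpretations. A Datalog program on $\bA'$ is simulated on $\bA$ by one copy of each predicate and each rule for every choice of tags.
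\end{proof}

The following two lower bounds are needed only for Theorem~\ref{thm:datalog} and Theorem~\ref{thm:fpr}, respectively.

\begin{theorem}[\cite{BKfast}]\label{thm:rmin}
$\CSP(\Q;\Rmin)$ is not expressible in Datalog.
\end{theorem}

\begin{theorem}[\cite{GP}; see also~\cite{GGPP}]\label{thm:z3}
The CSP of the structure on $\mathbb{Z}_3$ with the relations $x_1+\dots+x_j=a$, for $1\le j\le 3$ and $a\in\mathbb{Z}_3$, is not expressible in $\FPR$.
\end{theorem}

\subsection{Temporal relations and their polymorphisms}\label{sec:ops}

A relation is \emph{temporal} if it is first-order definable in $(\Q;<)$. Equivalently, membership of a tuple depends only on its order type. We often index coordinates by a finite set $S$ and regard tuples as maps $S\to\Q$. The \emph{levels} of a tuple are its non-empty fibres, listed by increasing value. For $U\subseteq S$, we write $\argmin_U r$ for the set of points of $U$ at which $r|_U$ is minimal. The family of \emph{min-sets} of $R\subseteq\Q^S$ on $U$ is
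\[
\MS_U(R)=\{\argmin_U r\mid r\in R\}\cup\{\emptyset\},
\]
and $\MS(R)$ stands for $\MS_S(R)$.

Fix maps $\alpha,\beta,\gamma\colon\Q\to\Q$ with $\alpha(x)<\beta(x)<\gamma(x)<\alpha(y)$ whenever $x<y$. Besides the binary operation $\min$, we use
\[
\mi(x,y)=\begin{cases}\alpha(x)&\text{if }x=y,\\ \beta(x)&\text{if }x<y,\\ \gamma(y)&\text{if }x>y,\end{cases}
\qquad
\mx(x,y)=\begin{cases}\alpha(\min(x,y))&\text{if }x\ne y,\\ \beta(x)&\text{if }x=y.\end{cases}
\]
Finally, $\elel$ is an injective binary operation on $\Q$ that orders the pairs $(x,y)$ as follows. The pairs with $x\le0$ come first, sorted by $x$ and then by $y$. The pairs with $x>0$ follow, sorted by $y$ and then by $x$. We call $\min$, $\mi$, $\mx$, and $\elel$ the \emph{basic operations}. The \emph{dual} of $f$ is $(x,y)\mapsto-f(-x,-y)$.

\begin{theorem}[Bodirsky and K\'ara~\cite{BK}; see~\cite{Book} for this form]\label{thm:BK}
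A temporal structure that does not pp-construct $\OIT$ is preserved by a constant operation, a basic operation, or the dual of a basic operation.
\end{theorem}

Two remarks dispose of duals and constants. First, the image of $\bB$ under $x\mapsto-x$ is a temporal structure isomorphic to $\bB$. It has the same CSP, it pp-constructs the same structures, and it is preserved by $f$ exactly when $\bB$ is preserved by $\dual f$. We use this when we argue \emph{up to duality}. Second, if $\bB$ has a constant polymorphism, then an instance is unsatisfiable exactly when it uses a relation that is empty in $\bB$. This is expressible in Datalog.

\section{Fixed-point algorithms for temporal CSPs}\label{sec:alg}

\subsection{Assembling a tuple from its levels}

The basic operations enter the proof mainly through the following two lemmas.

\begin{lemma}\label{lem:levels}
Let $R\subseteq\Q^S$ be a temporal relation preserved by a basic operation $f$. Let $t\in\Q^S$ have levels $F_1,\dots,F_m$, and put $U_i=F_i\cup\dots\cup F_m$. If $f=\elel$, assume that every tuple of $R$ is constant on each $F_i$. If $F_i\in\MS_{U_i}(R)$ for all $i$, then $t\in R$.
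\end{lemma}

\begin{proof}
We show by downward induction on $i$ that some tuple of $R$ has the same order type as $t$ on $U_i$. For $i=m$ this is the hypothesis $F_m\in\MS_{U_m}(R)$. For $i<m$, let $s\in R$ be the tuple obtained for $i+1$, and choose $r\in R$ with $\argmin_{U_i}r=F_i$. Keeping both order types, we arrange that
\[
0<s<1 \text{ on } S,\qquad r=0\text{ on }F_i,\qquad r>1\text{ on }U_{i+1}.
\]
We claim that $f(r,s)$ is as required.

If $f$ is $\min$, $\mi$, or $\mx$, then $f(r,s)$ is constant on $F_i$, with value $0$, $\beta(0)$, or $\alpha(0)$, respectively. On $U_{i+1}$ it equals $s$, $\gamma\circ s$, or $\alpha\circ s$, respectively. So it is larger there, and has the order type of $s$.

If $f=\elel$, then $f(r,s)$ is constant on $F_i$ because $r$ and $s$ are, and it is larger on $U_{i+1}$. There it is sorted by $s$, with ties broken by $r$. Each tie of $s$ lies within a level of $t$, where $r$ is constant, so no tie is broken.
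\end{proof}

\begin{lemma}[cf.~\cite{BK}]\label{lem:closure}
Let $R\subseteq\Q^S$ be temporal and $U\subseteq S$. Then $\MS_U(R)$ is closed under union if $\min$ preserves $R$, under intersection if $\mi$ or $\elel$ preserves $R$, and under symmetric difference if $\mx$ preserves $R$.
\end{lemma}

\begin{proof}
Let $F=\argmin_U r$ and $G=\argmin_U s$ be non-empty, where $r,s\in R$. Shift $r$ and $s$ so that both have minimum $0$ on $U$. Then $\min(r,s)$ is minimal over $U$ exactly on $F\cup G$. If $F\cap G\neq\emptyset$, then $\mi(r,s)$ and $\elel(r,s)$ are minimal exactly on $F\cap G$. If $F\ne G$, then $\mx(r,s)$ is minimal exactly on $F\mathbin{\triangle}G$. The remaining cases are trivial because $\emptyset\in\MS_U(R)$.
\end{proof}

\subsection{A procedure for all basic operations}

Let $\bB$ be a temporal structure preserved by a basic operation $f$, and let $\bA$ be an instance. We write a constraint of $\bA$ as a pair $(S,R)$, where $S\subseteq A$ is the set of its variables and $R\subseteq\Q^S$ is the set of assignments that satisfy it. For an equivalence relation $E$ on $A$, let $R^E$ consist of the $r\in R$ that agree on $E$-equivalent elements of $S$. This is again a temporal relation preserved by $f$. We call $E$ \emph{valid} if every solution of $\bA$ is constant on each $E$-class. Unless $f=\elel$, the relation $E$ will always be equality.

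\begin{definition}
Let $U\subseteq A$ be a union of $E$-classes. A set $F\subseteq U$ is \emph{free in $U$} (with respect to $E$) if it is a union of $E$-classes and $F\cap S\in\MS_{U\cap S}(R^E)$ for every constraint $(S,R)$.
\end{definition}

\begin{lemma}\label{lem:free}
Let $U'\subseteq U$ be unions of $E$-classes.
\begin{enumerate}
\item If $F$ is free in $U$, then $F\cap U'$ is free in $U'$.
\item If $E$ is valid and $h$ is a solution, then $\argmin_U h$ is free in $U$.
\item If $E$ is valid, $h$ is a solution, $f=\elel$, and $F$ is free in $U$, then $\argmin_F h$ is free in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the set in question is a union of $E$-classes. Let $(S,R)$ be a constraint such that $S$ meets this set. For (1) and (3), choose $r\in R^E$ with $\argmin_{U\cap S}r=F\cap S$ and with value $0$ on $F\cap S$. The required tuple of $R^E$ is $r$ in (1), $h|_S$ in (2), and $\elel(r,h|_S)$ in (3).
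\end{proof}

Call a free set \emph{removable} if $f\ne\elel$, or if $f=\elel$ and the set is a single $E$-class. Our procedure is the following deflationary induction.
\begin{quote}
Start with $U=A$. Delete from $U$, simultaneously, all removable sets that are free in $U$. Repeat until nothing changes, and call the result $U_E$.
\end{quote}

\begin{lemma}\label{lem:peel}
If $U_E=\emptyset$, then $\bA$ has a solution. If $f\neq\elel$ and $E$ is equality, the converse holds as well.
\end{lemma}

\begin{proof}
List the deleted sets as $G_1,\dots,G_m$, round by round and in any order within a round. Put $U_i=A\setminus(G_1\cup\dots\cup G_{i-1})$ and $F_i=G_i\cap U_i$. By Lemma~\ref{lem:free}(1), $F_i$ is free in $U_i$. If $U_E=\emptyset$, then $A$ is the disjoint union of the $F_i$, and $U_i=F_i\cup\dots\cup F_m$. Let $h$ take the value $i$ on $F_i$. For a constraint $(S,R)$, the levels of $h|_S$ are the non-empty sets $F_i\cap S$. If $f=\elel$, each of them lies in one $E$-class. Hence Lemma~\ref{lem:levels}, applied to $R^E$, gives $h|_S\in R$.

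For the converse, let $h$ be a solution. If $U_E$ were non-empty, then $\argmin_{U_E}h$ would be a non-empty removable set by Lemma~\ref{lem:free}(2), and the procedure would not have stopped.
\end{proof}

It remains to find free sets in the logic. Read as a family of sets of argument positions, $\MS_{U\cap S}(R^E)$ depends only on the relation symbol of the constraint, on which arguments lie in $U$, and on which arguments are $E$-equivalent. There are finitely many possibilities. Therefore each single step of the inductions below is first-order definable from $U$, $E$, and the current stage. The same holds for the statement that a given set is free.

\subsection{FP algorithms for min and mi}

\begin{lemma}\label{lem:least}
Let $f\in\{\mi,\elel\}$. If $x$ lies in a set that is free in $U$, then it lies in a least such set $F_x$. The relation ``$F_x$ exists and contains $y$'' is $\FP$-definable from $U$ and $E$.
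\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, free sets are closed under intersection, which gives the first claim. For $x\in U$, start with $F=\{x\}$ and repeatedly add
\begin{itemize}
\item all elements that are $E$-equivalent to an element of $F$, and
\item for each constraint $(S,R)$, the intersection of all members of $\MS_{U\cap S}(R^E)$ that contain $F\cap S$, provided there is such a member.
\end{itemize}
Every free set that contains $x$ contains $F$ at all stages. If $F_x$ exists, the proviso is therefore always met. In the limit each $F\cap S$ is then an intersection of min-sets, hence a min-set, so $F=F_x$. Thus $F_x$ exists if and only if the limit is free, and in that case the two coincide.
\end{proof}

\begin{proposition}\label{prop:minmi}
If $\min$ or $\mi$ preserves $\bB$, then $\CSP(\bB)$ is expressible in $\FP$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:peel}, it suffices to define the union of the sets that are free in $U$, with $E$ being equality. For $\mi$ this is done by Lemma~\ref{lem:least}. For $\min$, start with $F=U$. Repeatedly delete $x$ from $F$ if, for some constraint $(S,R)$ with $x\in S$, no member of $\MS_{U\cap S}(R)$ contains $x$ and is contained in $F$. No element of a free set is ever deleted. In the limit each $F\cap S$ is a union of min-sets, hence a min-set by Lemma~\ref{lem:closure}. So the limit is the greatest free set.
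\end{proof}

\subsection{An FP algorithm for ll}

\begin{proposition}\label{prop:ll}
If $\elel$ preserves $\bB$, then $\CSP(\bB)$ is expressible in $\FP$.
\end{proposition}

\begin{proof}
Let $E$ initially be equality, and repeat the following step until $E$ is stable. Compute $U_E$, and add $F\times F$ to $E$ for every inclusion-minimal non-empty set $F$ that is free in $U_E$.

These sets $F$ are unions of $E$-classes. They are pairwise disjoint because free sets are closed under intersection. So $E$ remains an equivalence relation. It also remains valid: for a solution $h$, Lemma~\ref{lem:free}(3) and minimality give $\argmin_F h=F$.

Once $E$ is stable, a minimal non-empty free set in $U_E$ would be a single $E$-class, and hence removable. So no non-empty set is free in $U_E$. If $\bA$ has a solution, then Lemma~\ref{lem:free}(2) forces $U_E=\emptyset$. The converse is Lemma~\ref{lem:peel}.

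The set $U_E$ is $\FP$-definable from $E$, since freeness of an $E$-class is first-order. A pair $(x,y)$ is added in the step above exactly when $F_x$ exists in $U_E$, $y\in F_x$, and $x\in F_z$ for all $z\in F_x$. By Lemma~\ref{lem:least}, the final $E$ is therefore $\FP$-definable.
\end{proof}

\section{A temporal CSP that separates \texorpdfstring{$\FPR$}{FPR2} from FPC}\label{sec:X}

\subsection{An \texorpdfstring{$\FPR$}{FPR2} algorithm for mx}

\begin{proposition}\label{prop:mx}
If $\mx$ preserves $\bB$, then $\CSP(\bB)$ is expressible in $\FPR$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:peel}, it again suffices to define the union of the sets that are free in $U$. Identify sets with their characteristic vectors $\xi$. By Lemma~\ref{lem:closure}, $\MS_{U\cap S}(R)$ is a linear subspace of $\F^{U\cap S}$. It is thus the solution set of the equations $\sum_{y\in I}\xi_y=0$, where $I$ ranges over the subsets of $U\cap S$ that meet every min-set in an even number of points. Taken over all constraints, these equations form a first-order definable system whose solutions in $\F^U$ are the free sets. An element $x\in U$ lies in a free set if and only if this system together with $\xi_x=1$ is solvable.
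\end{proof}

This applies in particular to $(\Q;\X)$, which is preserved by $\mx$~\cite{BK}.

\subsection{Inexpressibility in FPC}

A \emph{system} is a finite bipartite multigraph with a side $V$ of \emph{variables} and a side $W$ of \emph{equations}, in which every equation has degree $3$. It determines a linear map $M\colon\F^V\to\F^W$, where $(Mu)(w)$ is the sum of $u(v)$ over the three edges $wv$ at $w$. The \emph{girth} is the length of a shortest cycle; two parallel edges form a cycle of length $2$.

\begin{lemma}\label{lem:lifts}
There are systems of arbitrarily large girth such that $|W|=2|V|>0$ and $M$ is injective.
\end{lemma}

\begin{proof}
Start with one variable, joined by three edges to each of two equations. Then $Mu=(u,u)$, so everything holds except for the girth.

A \emph{$2$-lift} of a system $H$ has two copies $a_0,a_1$ of each vertex $a$. Each edge $ab$ is replaced either by $a_0b_0$ and $a_1b_1$, or by $a_0b_1$ and $a_1b_0$. Every $2$-lift is a system with the same ratio $|W|/|V|$. It also inherits injectivity. Indeed, let $u$ be in the kernel of the lift. Adding the equations $w_0$ and $w_1$, for each $w$, shows that $v\mapsto u(v_0)+u(v_1)$ is in the kernel of $H$. Hence $u(v_0)=u(v_1)$ for all $v$. But then $v\mapsto u(v_0)$ is in the kernel of $H$ as well, so $u=0$.

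Let $H$ have girth $\ell$, and let $N>0$ be the number of its $\ell$-cycles. A cycle in a lift projects to a closed walk in which consecutive edges differ. So it has length at least $\ell$, and in case of equality it projects to an $\ell$-cycle. Choose the replacement of each edge uniformly and independently. Each $\ell$-cycle then lifts to two $\ell$-cycles with probability $1/2$, and to one $2\ell$-cycle otherwise. The expected number of $\ell$-cycles is thus $N$. The lift consisting of two disjoint copies of $H$ has $2N$ of them, so some lift has fewer than $N$. After finitely many lifts the girth exceeds $\ell$, and we can repeat the argument.
\end{proof}

Fix $k\ge1$ and such a system of girth greater than $4k$. Every equation has three distinct neighbours, and no two equations have the same ones. Since $|W|>|V|$, we can fix $b\in\F^W$ outside the image of $M$.

For $T\subseteq W$, let $\partial T$ be the set of variables with an odd number of neighbours in $T$. Call a map $p\colon P\to\F$, with $P\subseteq V$ and $|P|\le k$, \emph{good} if
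\begin{equation}\label{eq:good}
\sum_{v\in\partial T}p(v)=\sum_{w\in T}b(w)\qquad\text{for all $T\subseteq W$ with $|T|\le k$ and $\partial T\subseteq P$.}
\end{equation}
Restrictions of good maps are clearly good.

\begin{lemma}\label{lem:extend}
The empty map is good. If $p\colon P\to\F$ is good, $|P|<k$, and $v\in V$, then $p$ has a good extension to $P\cup\{v\}$.
\end{lemma}

\begin{proof}
If $|T|\le2k$, then the edges at $T$ form a forest, by the bound on the girth. A forest has at least as many leaves as vertices of degree $3$, and here all leaves lie in $\partial T$. Hence
\begin{equation}\label{eq:expand}
|T|\le|\partial T|\qquad\text{whenever } |T|\le2k.
\end{equation}
In particular the empty map is good.

Now let $v\notin P$. Each $T$ with $|T|\le k$ and $v\in\partial T\subseteq P\cup\{v\}$ prescribes a value at $v$ through~\eqref{eq:good}, and there are no other new conditions. For two such sets $T$ and $T'$, the set $D=T\mathbin{\triangle}T'$ satisfies $|D|\le2k$ and $\partial D=\partial T\mathbin{\triangle}\partial T'\subseteq P$. By~\eqref{eq:expand} we have $|D|\le k$. So $p$ satisfies~\eqref{eq:good} for $D$, which says that the two prescribed values agree.
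\end{proof}

To turn equations into temporal constraints, we use the relation
\[
\Y(x_1,x_2,x_3,z)\;:\Longleftrightarrow\;\exists y_1,y_2,y_3\,\Bigl(\X(y_1,y_2,y_3)\wedge\bigwedge_{i=1}^3\X(x_i,y_i,z)\Bigr).
\]

\begin{lemma}\label{lem:Y}
Every tuple of $\Y$ attains its minimum an even number of times. If $a_1,a_2,a_3\in\{0,1\}$ have an even sum, then $(a_1,a_2,a_3,0)\in\Y$.
\end{lemma}

\begin{proof}
Let $\mu=\min(x_1,x_2,x_3,z)$. Since $\X(x_i,y_i,z)$ holds, $y_i\geq\mu$. So each of the four $\X$-triples has zero or two entries equal to $\mu$. Across these triples, each $x_i$ occurs once, each $y_i$ twice, and $z$ three times. Counting modulo $2$ gives the first claim. For the second, take $y=(1,1,2)$ if all $a_i$ are $0$, and $y_i=1-a_i$ otherwise.
\end{proof}

\begin{theorem}\label{thm:lower}
Neither $\CSP(\Q;\X)$ nor $\CSP\OIT$ is expressible in $\FPC$.
\end{theorem}

\begin{proof}
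Given $k$, take the system and the vector $b$ from above, and order the three neighbours of each equation. For $c\in\F^W$, let $\bA_c$ be the instance of $\CSP(\Q;\X,\Y)$ with domain $(V\times\F)\cup\{z\}$ and the constraints
\begin{itemize}
\item $\X((v,a),(v,a+1),z)$ for all $v\in V$ and $a\in\F$, and
\item $\Y((v_1,a_1),(v_2,a_2),(v_3,a_3),z)$ for every equation $w$ with neighbours $v_1,v_2,v_3$ and all $a_1,a_2,a_3\in\F$ with $a_1+a_2+a_3=c(w)$.
\end{itemize}

\emph{The instance $\bA_0$ has a solution.} By Lemma~\ref{lem:Y}, we can map $z$ to $0$ and $(v,a)$ to $a\in\{0,1\}$.

\emph{The instance $\bA_b$ has no solution.} Suppose it has one, and let $\xi\ne0$ be the characteristic vector, over $\F$, of the set on which this solution is minimal. The values of $\xi$ on the arguments of any constraint sum to $0$. Put $u(v)=\xi(v,1)$. The $\X$-constraints give $\xi(v,a)=u(v)+(a+1)\xi(z)$. Substituting this into a $\Y$-constraint for $w$ gives $(Mu)(w)=\xi(z)\,b(w)$. Thus $Mu=\xi(z)\,b$. Since $b$ is not in the image of $M$, we get $\xi(z)=0$. Since $M$ is injective, we get $u=0$. Hence $\xi=0$, a contradiction.

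\emph{Duplicator wins the bijective $k$-pebble game on $\bA_0$ and $\bA_b$.} Let $P$ be the set of those $v$ for which $(v,0)$ or $(v,1)$ is pebbled in $\bA_0$. Duplicator maintains a good map $p\colon P\to\F$ such that the pebbles match $(v,a)$ with $(v,a+p(v))$ and $z$ with $z$. When Spoiler picks up a pair, she restricts $p$ accordingly, so that $|P|<k$. For each $v\in V$, Lemma~\ref{lem:extend} gives her a good extension $p_v$ of $p$ to $P\cup\{v\}$. She names the bijection that fixes $z$ and sends $(v,a)$ to $(v,a+p_v(v))$. Wherever Spoiler puts the pair, the invariant is restored.

The matching of pebbles is injective, and it preserves and reflects $\X$. If the neighbours $v_1,v_2,v_3$ of an equation $w$ all lie in $P$, then~\eqref{eq:good} with $T=\{w\}$ gives $p(v_1)+p(v_2)+p(v_3)=b(w)$. So the matching also preserves and reflects $\Y$.

By Theorem~\ref{thm:game}, $\CSP(\Q;\X,\Y)$ is not expressible in $\FPC$. The solution of $\bA_0$ uses only the values $0$ and $1$, so the same is true for the substructure of $(\Q;\X,\Y)$ on $\{0,1\}$. The first structure is pp-definable in $(\Q;\X)$. The second is finite, and is therefore pp-constructed by $\OIT$. Now apply Proposition~\ref{prop:transfer}.
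\end{proof}

\section{Classification in FP and \texorpdfstring{$\FPR$}{FPR2}}\label{sec:fp}

We still have to show that the structures which need $\mx$ can define $\X$.

\begin{lemma}\label{lem:order}
A temporal structure without a constant polymorphism pp-defines $<$ or $\neq$. If it is preserved by $\min$ or $\mx$, then it pp-defines $<$.
\end{lemma}

\begin{proof}
Some non-empty relation $R$ of the structure contains no constant tuple. Choose $t\in R$ with the fewest levels, and coordinates $x,y$ with $t(x)<t(y)$. The tuples of $R$ that are constant on the levels of $t$ form a pp-definable relation. By the choice of $t$, they take different values on different levels. So the projection of this relation to $(x,y)$ contains $<$ and is contained in $\neq$, and it must be one of the two. The operations $\min$ and $\mx$ are commutative and hence do not preserve $\neq$.
\end{proof}

\begin{proposition}\label{prop:X}
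Let $\bB$ be a temporal structure preserved by $\mx$, but neither by $\min$ nor by a constant operation. Then $\bB$ pp-defines $\X$.
\end{proposition}

\begin{proof}
Choose a relation $R_0$ of $\bB$ and $r,s\in R_0$ such that $t=\min(r,s)\notin R_0$. By Lemma~\ref{lem:levels}, there is a set $U$ of coordinates with $\argmin_U t\notin\MS_U(R_0)$. But $\argmin_U t$ is $\argmin_U r$, or $\argmin_U s$, or their union. So if $R$ is the projection of $R_0$ to $U$, then $\MS(R)$ is not closed under union.

By Lemma~\ref{lem:closure}, $\MS(R)$ is a linear subspace of $\F^U$. Take a basis $K_1,\dots,K_d$ in reduced echelon form, with pivots $x_1,\dots,x_d$; that is, $x_i\in K_j$ if and only if $i=j$. If the $K_i$ were pairwise disjoint, their span would be closed under union. We may therefore assume that there is some $z\in K_1\cap K_2$. It is not a pivot. By Lemma~\ref{lem:order}, the relation
\[
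R'=\{r\in R\mid r(z)<r(x_i)\text{ for all }i\ge3\}
\]
is pp-definable in $\bB$.

The tuples of $R$ with min-set $K_1$ or $K_2$ lie in $R'$. So $\MS(R')$ contains $K_1$ and $K_2$, and by Lemma~\ref{lem:closure} also $K_1\mathbin{\triangle}K_2$. It has no other non-empty member, because its members lie in $\MS(R)$ and avoid $x_3,\dots,x_d$. The three sets meet $\{x_1,x_2,z\}$ in $\{x_1,z\}$, $\{x_2,z\}$, and $\{x_1,x_2\}$. Hence the projection of $R'$ to $(x_1,x_2,z)$ consists of precisely the three order types that make up $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from Theorem~\ref{thm:lower} and Proposition~\ref{prop:transfer}.

(3)$\Rightarrow$(4): By Theorem~\ref{thm:BK}, either (4) holds or, up to duality, $\mx$ preserves $\bB$. In the latter case Proposition~\ref{prop:X} shows that $\min$ or a constant operation preserves $\bB$.

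(4)$\Rightarrow$(1): Up to duality, and apart from the constant case, this is Propositions~\ref{prop:minmi} and~\ref{prop:ll}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpr}]
(1)$\Rightarrow$(2): If $\bB$ pp-constructs $\OIT$, then it pp-constructs the finite structure in Theorem~\ref{thm:z3}, and Proposition~\ref{prop:transfer} rules out (1). The implication (2)$\Rightarrow$(3) is Theorem~\ref{thm:BK}. Finally, (3)$\Rightarrow$(1) follows, up to duality, from Theorem~\ref{thm:fp} and Proposition~\ref{prop:mx}.
\end{proof}

\section{Classification in Datalog}\label{sec:datalog}

An \emph{Ord-Horn clause} has the form $x_1\ne y_1\vee\dots\vee x_m\ne y_m\vee x\le y$, where $m\geq0$ and the last disjunct may be missing. A relation is \emph{Ord-Horn} if it is defined by a conjunction of such clauses. The first lemma is known~\cite{NB,BKfast}; we include the short proof.

\begin{lemma}\label{lem:oh}
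If all relations of $\bB$ are Ord-Horn, then $\elel$ and $\dual\elel$ preserve $\bB$, and $\CSP(\bB)$ is expressible in Datalog.
\end{lemma}

\begin{proof}
Both operations are injective and preserve $\le$, so they preserve every Ord-Horn clause. Given an instance, a Datalog program can compute the least preorder $\preceq$ with the following property: if a clause of a constraint has $x_i\preceq y_i\preceq x_i$ for all $i$, then $x\preceq y$ for its last disjunct. The program rejects if this premise holds for a clause whose last disjunct is missing. Every solution is monotone with respect to $\preceq$, so rejection is correct. If the program does not reject, then any linear extension of the partial order on the classes of $\preceq$ yields a solution.
\end{proof}

The next lemma deals with the structures in which $<$ is not available.

\begin{lemma}\label{lem:perm}
Let $\bB$ be a temporal structure that is preserved by a basic operation and pp-defines $\ne$ but not $<$. Then every relation pp-definable in $\bB$ is preserved by all permutations of $\Q$.
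\end{lemma}

\begin{proof}
We can identify coordinates and add $\ne$-constraints. So it suffices to show that a non-empty pp-definable relation $R\subseteq\Q^n$ consisting of injective tuples contains all injective tuples. We use induction on $n$; the case $n=1$ is trivial.

Call a coordinate $i$ a \emph{leader} if $\{i\}\in\MS(R)$. If $i$ is a leader, then $R$ contains every injective $t$ that is minimal at $i$. Indeed, Lemma~\ref{lem:levels} applies to $t$. Its condition for the first level holds because $i$ is a leader. The conditions for the other levels hold by the induction hypothesis for the projection of $R$ that omits $i$.

It remains to show that every coordinate is a leader. At least one is, so suppose that $1$ is a leader and $2$ is not. Intersect $R$ with all relations obtained from it by exchanging coordinate $2$ with a coordinate $j\geq3$. The result consists of exactly the injective tuples that are minimal at $1$. Its projection to the first two coordinates is $<$, a contradiction.
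\end{proof}

\begin{proposition}\label{prop:rmin}
Let $\bB$ be a temporal structure preserved by a basic operation, but not by a constant operation. Then all relations of $\bB$ are Ord-Horn, or $\bB$ pp-defines $\Rmin$.
\end{proposition}

\begin{proof}
Suppose that a relation $R_0$ of $\bB$ is not Ord-Horn. Then some $t\notin R_0$ satisfies all Ord-Horn clauses that hold throughout $R_0$. Identify the coordinates within each level of $t$, and number the levels $1,\dots,n$ in increasing order. This gives a pp-definable relation $R\subseteq\Q^n$ that contains no strictly increasing tuple. Moreover,
\begin{equation}\label{eq:pairs}
R\ne\emptyset,\text{ and for all $i<j$ there is $r\in R$ with } r(i)<r(j).
\end{equation}
To see this, let $\psi$ be the disjunction of $x\ne y$ over all coordinates $x,y$ with $t(x)=t(y)$. If~\eqref{eq:pairs} failed, then $\psi$, or $\psi\vee x_j\le x_i$ with $x_i$ and $x_j$ taken from levels $i$ and $j$, would hold throughout $R_0$ and be false for $t$.

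By Lemma~\ref{lem:levels}, there is a coordinate $x$ of $R$ such that no $r\in R$ has $r(x)<r(y)$ for all $y>x$. Choose an inclusion-minimal set $\{y_1,\dots,y_m\}$ of coordinates greater than $x$ such that
\begin{equation}\label{eq:clause}
\text{every $r\in R$ satisfies } r(y_j)\le r(x)\text{ for some } j.
\end{equation}
By~\eqref{eq:pairs} we have $m\ge2$. By minimality, for each $j$ there is $r_j\in R$ with $r_j(x)<r_j(y_l)$ for all $l\ne j$. Then $r_j(y_j)\le r_j(x)$.

We claim that $\bB$ pp-defines $<$. Otherwise, by Lemma~\ref{lem:order}, $\bB$ pp-defines $\ne$ and the basic operation is $\mi$ or $\elel$. For each $j$, some tuple of $R$ has different values at $x$ and $y_j$. By Lemma~\ref{lem:perm}, we can permute its values so that it is minimal at $x$. Thus some min-set of $R$ contains $x$ but not $y_j$. By Lemma~\ref{lem:closure}, the intersection of these $m$ min-sets is a min-set, which contradicts~\eqref{eq:clause}.

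Now use the coordinates of $R$ as variables, take new variables $u$ and $v$, and existentially quantify everything except $x,u,v$ in
\[
R\;\wedge\;u<y_1\;\wedge\;v<y_2\;\wedge\;\bigwedge_{j\ge3}x<y_j.
\]
By~\eqref{eq:clause}, this formula implies $u<x\vee v<x$. Conversely, let values with $u<x$ be given. Since $r_1(y_1)\le r_1(x)<r_1(y_2)$, there is a tuple of the order type of $r_1$ that has the given value at $x$, exceeds $u$ at $y_1$, and exceeds $v$ at $y_2$. This tuple witnesses the formula. If $v<x$, use $r_2$ in the same way. So the formula defines $\Rmin$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:datalog}]
(1)$\Rightarrow$(2): This follows from Theorems~\ref{thm:lower} and~\ref{thm:rmin} and Proposition~\ref{prop:transfer}.

(2)$\Rightarrow$(3): Suppose that $\bB$ has no constant polymorphism. Both (2) and (3) are invariant under duality, so by Theorem~\ref{thm:BK} we may assume that a basic operation preserves $\bB$. By Proposition~\ref{prop:rmin}, all relations of $\bB$ are Ord-Horn, and Lemma~\ref{lem:oh} gives (3).

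(3)$\Rightarrow$(1): We may again assume that $\bB$ has no constant polymorphism. The tuples $(-1,-2,0)$ and $(0,1,-1)$ lie in $\Rmin$. Their image under $\dual\elel$ is minimal at its first entry, because $\elel(0,1)<\elel(2,-1)<\elel(1,0)$. So $\dual\elel$ does not preserve $\Rmin$, and $\bB$ does not pp-define $\Rmin$. By Proposition~\ref{prop:rmin} and Lemma~\ref{lem:oh}, $\CSP(\bB)$ is expressible in Datalog.
\end{proof}

\section{Open questions}

Every lift in Lemma~\ref{lem:lifts} doubles the size of the system, so our instances are very large compared to the number of pebbles. This is harmless for the classification, but it suggests the first question below. The second was raised in~\cite{BR} and is listed as open in~\cite{BG}.
\begin{enumerate}
\item Is there an equally short construction of instances of $\CSP(\Q;\X)$ on which Spoiler needs a number of pebbles linear in their size?
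\item Is every CSP that is expressible in $\FPC$ also expressible in $\FP$?
\end{enumerate}

\end{document}
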